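\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\wh}{\widehat}
\newcommand{\mupl}{\widehat\mu^{\mathrm{pl}}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
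\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Limit Multiplicity for Exact Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binder showed that the generic automorphic representations of a division algebra with conductor exactly $\nn$, each counted once, equidistribute with respect to Plancherel measure as $N(\nn)\to\infty$. We give a proof that uses neither orbital integrals nor the Finis--Lapid bounds for congruence subgroups. When the central character varies, a reduced norm shows that only the identity contributes to the trace formula at large level. When it is fixed, it is enough to count the solutions of one quadratic congruence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A limit multiplicity theorem says that the local components of automorphic representations of growing level are distributed, in the limit, according to Plancherel measure. The first such theorems, for normal towers of cocompact lattices, are due to DeGeorge and Wallach \cite{DW78} and Delorme \cite{Del86}. In the usual ad\`elic formulation, a representation is weighted by the dimension of its space of vectors fixed by a level subgroup. Binder \cite{Bin16} removed this weight for unit groups of division algebras, by counting the representations of a given conductor. The purpose of this paper is to give a simpler proof of his result.

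The following work is the most relevant.
\begin{itemize}
\item Sauvageot \cite{Sau97} proved a density theorem that reduces limit multiplicity to a statement about the trace formula. It underlies the results of Shin \cite{Shi12} and of Finis, Lapid and M\"uller \cite{FLM15}.
\item Finis and Lapid \cite{FL18a,FL18b} proved an approximation principle for arbitrary congruence subgroups, and deduced power-saving bounds for their intersections with conjugacy classes. Binder's estimate for orbital integrals rests on these bounds.
\item Brumley and Mili\'cevi\'c \cite{BM18} count cusp forms on $\GL_n$ by analytic conductor, using the same sieve for new vectors and, again, the Finis--Lapid bounds. Lesesvre \cite{Les18} treats the corresponding problem for quaternion algebras.
\end{itemize}

Let $F$ be a number field with ad\`ele ring $\AAA$, and let $B$ be a central division algebra over $F$ of dimension $n^2$, where $n\ge2$ (for $n=1$, see Remark \ref{n=1}). Let $D=B^\times$, with center $Z$. Let $S$ be a finite set of places containing the infinite places and those where $B$ is not split. Fix an isomorphism $B\otimes\AAA^S\cong M_n(\AAA^S)$, and put $K_\pp=\GL_n(\oo_\pp)$ and $K=\prod_{\pp\notin S}K_\pp$. All ideals below are nonzero, integral and prime to $S$. Let $K_1(\dd)$, resp.\ $K_0(\dd)$, consist of the elements of $K$ whose last row is congruent modulo $\dd$ to $(0,\dots,0,1)$, resp.\ to $(0,\dots,0,*)$. A generic representation $\pi^S$ of $\GL_n(\AAA^S)$ has a nonzero $K_1(\dd)$-fixed vector exactly when its conductor $c(\pi^S)$ divides $\dd$ \cite{JPS81}.

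Let $\lambda$ be the multiplicative function on ideals with $\lambda(\pp^j)=(-1)^j\binom nj$. The Haar measures, the Plancherel measures and the spaces $\FF$ in the following statements are specified in Section \ref{sec:2}.

\begin{thm}[{\cite[Theorem 1.1]{Bin16}}]\label{Thm1}
Suppose that $B$ splits at some place $v_0\in S$. Put $b(\nn)=\sum_{\dd\mid\nn}\lambda(\nn/\dd)[K:K_1(\dd)]$. For every $f\in\FF(D(F_S)^1)$,
$$\frac{1}{b(\nn)\vol(D(F)\backslash D(\AAA)^1)}\sum_{c(\pi^S)=\nn}f(\pi_S)\longrightarrow\mupl(f)
\qquad\text{as }N(\nn)\to\infty.$$
The sum is over discrete automorphic representations $\pi$ of $D(\AAA)^1$ with $\pi^S$ generic.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Bin16}}]\label{Thm2}
Suppose that $B$ splits at some place $v_0\in S$. Let $\chi$ be a unitary character of $F^\times\backslash\AAA^\times$, and let $\ff$ be the conductor of $\chi^S$. Put $b_\chi(\nn)=\sum_{\ff\mid\dd\mid\nn}\lambda(\nn/\dd)[K:K_0(\dd)]$. For every $f\in\FF(D(F_S),\chi_S)$,
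$$\frac{1}{b_\chi(\nn)\vol(D(F)Z(\AAA)\backslash D(\AAA))}\sum_{c(\pi^S)=\nn}f(\pi_S)\longrightarrow\mupl_\chi(f)$$
as $N(\nn)\to\infty$ through the multiples of $\ff$ with $b_\chi(\nn)\neq0$. The sum is over discrete automorphic representations $\pi$ with central character $\chi$ and with $\pi^S$ generic.
\end{thm}

The numbers $b(\nn)$ and $b_\chi(\nn)$ are Binder's $e^{\new}_{\nn}(1)$ and $e^{\new}_{\nn,\chi}(1)$. The condition $b_\chi(\nn)\ne0$ is not stated in \cite{Bin16}, but without it the left side is undefined. By Lemma \ref{size} it fails only when $n=2$ and some prime of norm $2$ divides $\ff$ and exactly divides $\nn/\ff$. The corresponding spaces of classical newforms are known to be zero; see \cite{Ros24}.

Binder inserts a signed test function $e^{\new}_\nn$ into the trace formula and estimates its orbital integrals. We apply the trace formula only to $K_1(\dd)$, and sieve afterwards. If $\gamma\in D(F)$ is conjugate into $K_1(\dd)$, then $\dd$ divides the reduced norm $\Nrd(\gamma-1)$. In a division algebra this norm is nonzero unless $\gamma=1$. So for Theorem \ref{Thm1} there is nothing to estimate on the geometric side. Theorem \ref{Thm2} needs in addition the elementary Lemma \ref{quadratic}. Our order of steps also means that the density theorem is applied only to positive measures. This matters, since the trace of $e^{\new}_\nn$ on a non-generic representation can be negative.

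Section \ref{sec:2} collects the general facts about representations that we quote; these and Reeder's formula are also inputs to \cite{Bin16}. Section \ref{sec:3} treats the sieve and Section \ref{sec:4} the geometric side of the trace formula. Section \ref{sec:5} proves the theorems.

\subsection{Attribution}
The theorems, the sieve weights $\lambda$ and the use of $v_0$ come from \cite{Bin16}. For $n=2$ the sieve is classical; see \cite{Mar05}. The twisting argument in Theorem \ref{density} is modelled on \cite[Lemma 11.2.7]{Bin15}. The reduced norm argument adapts to $K_1(\dd)$ the standard treatment of normal towers and principal congruence subgroups \cite{Sau97}, \cite[\S3]{FLM15}. The relative simplicity of the classical trace formula for $\Gamma_1(N)$ is noted in \cite{Pop17}.

\section{Hecke algebras, the density theorem, and other background}\label{sec:2}

We handle both theorems at once by fixing a central subgroup $C=C_S\times C^S$ of $D(\AAA)$ and a character $\chi$ of $C$. Let $A\cong\RR_{>0}$ be embedded diagonally in the center at the infinite places, and write $G=D(F_S)$.
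\begin{itemize}
\item In the \emph{free case} (Theorem \ref{Thm1}), take $C=A$, $\chi=1$ and $\ff=(1)$. We identify $D(\AAA)^1$ with $D(\AAA)/A$, and $D(F_S)^1$ with $G/A$.
\item In the \emph{fixed case} (Theorem \ref{Thm2}), take $C=Z(\AAA)$ and the given $\chi$ and $\ff$. We drop the subscript from $b_\chi$ and $\mupl_\chi$.
\end{itemize}
Choose a Haar measure on $G/C_S$, give the image of $K$ in $\GL_n(\AAA^S)/C^S$ volume $1$, and use the product measure on $D(\AAA)/C$. The image $\Gamma$ of $D(F)$ in $D(\AAA)/C$ is discrete, and the quotient $Y=D(F)C\backslash D(\AAA)$ is compact. Put $V=\vol(Y)$. Sums over $\pi$ run over the isomorphism classes of irreducible subrepresentations of $L^2(Y,\chi)$.

\begin{defn}
Let $\wh G$ be the space of irreducible unitary representations of $G$ on which $C_S$ acts by $\chi$. Let $\HH$ be the space of smooth functions on $G$ that transform under $C_S$ by $\chi^{-1}$ and have compact support modulo $C_S$. For $\phi\in\HH$ and $\sigma\in\wh G$, put $\wh\phi(\sigma)=\tr\sigma(\phi)$. The \emph{Plancherel measure} $\mupl$ on $\wh G$ is characterized by $\mupl(\wh\phi)=\phi(1)$; it is supported on the tempered spectrum.

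A subset of $\wh G$ is \emph{bounded} if it meets finitely many Bernstein components at the finite places and has bounded infinitesimal characters at the infinite places. Let $\FF$ be the space of bounded functions on $\wh G$, with bounded support, whose restriction to the tempered spectrum is continuous $\mupl$-almost everywhere. This is the space $\FF(D(F_S)^1)$ or $\FF(D(F_S),\chi_S)$ of the introduction.
\end{defn}

The support condition is phrased in \cite{Bin16} in terms of Bernstein components only. We have given it its usual meaning at the infinite places, as in \cite[\S2]{FLM15}.

\begin{thm}[Sauvageot's density theorem]\label{density}
For $f\in\FF$ and $\epsilon>0$ there are $\phi,\psi\in\HH$ with $|f-\wh\phi|\le\wh\psi$ on $\wh G$ and $\psi(1)<\epsilon$.
\end{thm}

\begin{proof}
The free case is \cite[Corollaire 6.2 and Th\'eor\`eme 7.3]{Sau97}, as stated in \cite[Theorem 2.1]{FLM15}. (For corrections to the original proof, see the appendix of \cite{Shi12}, and see \cite{Tak25} on a gap noted by Nelson and Venkatesh.)

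The fixed case follows by twisting. After a twist we may assume that $\chi_S$ is trivial on $A$. Let $T$ be the group of characters $\prod_{v\in S}|\Nrd|_v^{it_v}$ of $G$, with $t_v\in\RR$, that are trivial on $A$. Restriction to the center is a local isomorphism from $T$ to the dual of $Z(F_S)/A$. So for a small ball $U$ about $1\in T$, the map $(\sigma,\eta)\mapsto\sigma\otimes\eta$ identifies $\wh G\times U$ with an open subset of the unitary dual of $G/A$. By Fourier inversion on $Z(F_S)/A$, the Plancherel measure on this subset is $\mupl\times d\eta$ for a Haar measure $d\eta$.

Take a smaller concentric ball $U'$. Apply the free case, with $\epsilon\vol(U')$ in place of $\epsilon$, to the function $f(\sigma)\mathbf 1_{U'}(\eta)$ extended by zero, and let $\phi_0,\psi_0$ be the resulting functions. As $\wh\psi_0\geq0$, some $\eta\in U'$ satisfies $\int\wh\psi_0(\sigma\otimes\eta)\,d\mupl(\sigma)<\epsilon$. Put $\phi(g)=\int_{Z(F_S)/A}(\phi_0\eta)(zg)\chi(z)\,dz$, and define $\psi$ likewise. Then $\wh\phi(\sigma)=\wh\phi_0(\sigma\otimes\eta)$ and $\wh\psi(\sigma)=\wh\psi_0(\sigma\otimes\eta)$, so $\phi$ and $\psi$ are as required.
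\end{proof}

\begin{cor}\label{positive}
Let $\nu_j$ be positive discrete measures on $\wh G$ such that, for each $\phi\in\HH$, the function $\wh\phi$ is $\nu_j$-integrable and $\nu_j(\wh\phi)\to\phi(1)$. Then $\nu_j(f)\to\mupl(f)$ for each $f\in\FF$.
\end{cor}

\begin{proof}
With $\phi,\psi$ as in the theorem, $|\nu_j(f)-\mupl(f)|$ is at most $\nu_j(\wh\psi)+|\nu_j(\wh\phi)-\phi(1)|+\psi(1)$, which tends to $2\psi(1)<2\epsilon$.
\end{proof}

We also need the following standard facts about the spectrum.

\begin{thm}\label{spectrum}
Each $\pi$ occurs in $L^2(Y,\chi)$ with multiplicity one. If $\pi^S$ is not generic, then $\pi_{v_0}$ is not tempered; if moreover $n=2$, then $\pi^S$ is a character of the determinant.
\end{thm}

\begin{proof}
The global Jacquet--Langlands correspondence \cite{Bad08,BR10} gives multiplicity one, and a discrete automorphic representation $\pi'$ of $\GL_n(\AAA)$ with $\pi'_v\cong\pi_v$ at all split places. If $\pi'$ is cuspidal, it is generic \cite{Sha74}. Otherwise none of its local components is tempered (\cite[Theorem 4.3]{Wal84}, \cite[Proposition 4.10]{Clo93}), and for $n=2$ it is one-dimensional.
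\end{proof}

\section{The new vector sieve}\label{sec:3}

Put $\iota(\dd)=[C^SK:C^SK_1(\dd)]$ if $\ff\mid\dd$, and $\iota(\dd)=0$ otherwise. The index is $[K:K_1(\dd)]$ in the free case and $[K:K_0(\dd)]$ in the fixed case. So $b=\lambda*\iota$, where $*$ is Dirichlet convolution of functions on ideals. Define positive measures on $\wh G$ by
$$m_\dd=\frac1V\sum_\pi\dim(\pi^S)^{K_1(\dd)}\,\delta_{\pi_S},\qquad
m^{\new}_\nn=\frac1V\sum_{\substack{\pi^S\text{ generic}\\c(\pi^S)=\nn}}\delta_{\pi_S},$$
and let $m^{\gen}_\dd$ be the part of $m_\dd$ coming from generic $\pi^S$. If $\ff\nmid\dd$ then $m_\dd=0$, because $K_1(\dd)$ contains a scalar on which $\chi$ is nontrivial. Both theorems assert that $m^{\new}_\nn(f)/b(\nn)\to\mupl(f)$.

\begin{thm}[{Reeder \cite[Theorem 1]{Ree91}}]
If $\sigma$ is an irreducible generic representation of $\GL_n(F_\pp)$ of conductor $\pp^c$, then $\sum_{r\ge0}\dim\sigma^{K_1(\pp^r)}\,t^r=t^c(1-t)^{-n}$.
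\end{thm}

Since $\sum_j\lambda(\pp^j)t^j=(1-t)^n$, it follows that
\begin{equation}\label{inversion}
m^{\new}_\nn=\sum_{\dd\mid\nn}\lambda(\nn/\dd)\,m^{\gen}_\dd.
\end{equation}

We now check that convolution with $\lambda$ preserves asymptotics. We call the fixed case with $n=2$ the \emph{borderline case}; only there is a rate of convergence needed. Write $P(\nn)$ for the number of primes dividing $\nn$, and recall that $M^{P(\nn)}\ll N(\nn)^\delta$ for any fixed $M,\delta>0$.

\begin{lem}\label{size}
Let $\ff\mid\nn$. Outside the borderline case, $b(\nn)\gg\iota(\nn)>0$. In the borderline case, $b(\nn)=0$ if some prime of norm $2$ divides $\ff$ and exactly divides $\nn/\ff$, and $b(\nn)\ge6^{-P(\nn)}\iota(\nn)$ otherwise.
\end{lem}

\begin{proof}
Both $\iota(\nn)$ and $b(\nn)$ are products over primes. At a prime $\pp$ of norm $q$, with $r=\ord_\pp\nn$, the factors are $\iota_r$ and $b_r=\sum_j(-1)^j\binom nj\iota_{r-j}$. Here $\iota_r=0$ for $r<r_0=\ord_\pp\ff$. For $r\ge r_0$, counting primitive vectors, or lines, in $(\oo_\pp/\pp^r)^n$ gives $\iota_r=1$ if $r=0$, and otherwise
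$$\iota_r=(q^n-1)q^{n(r-1)}\ \ \text{(free case)},\qquad
\iota_r=\frac{q^n-1}{q-1}\,q^{(n-1)(r-1)}\ \ \text{(fixed case)}.$$
In particular
\begin{equation}\label{ratio}
\iota_{r-1}\le\rho_\pp\,\iota_r,\qquad\text{where }\rho_\pp=
\begin{cases}(q^n-1)^{-1}&\text{in the free case,}\\ q^{1-n}&\text{in the fixed case.}\end{cases}
\end{equation}
As $n\rho_\pp\le1$, the terms of the alternating sum $b_r$ do not increase in absolute value, so $b_r\ge(1-n\rho_\pp)\iota_r$. Outside the borderline case, $n\rho_\pp\le3/4$ and $\sum_\pp\rho_\pp<\infty$, whence $\prod_\pp(1-n\rho_\pp)>0$. In the borderline case, $b_r\ge\iota_r/3$ if $q\ge3$. If $q=2$, the ratios $b_r/\iota_r$ for $r=r_0,r_0+1,\dots$ are $1,\frac13,\frac16,\frac14,\frac14,\dots$ when $r_0=0$, and $1,0,\frac14,\frac14,\dots$ when $r_0>0$.
\end{proof}

\begin{prop}\label{sieve}
Let $a(\dd)=\iota(\dd)(L+E(\dd))$, where $L$ is a constant and $E(\dd)\to0$ as $N(\dd)\to\infty$. In the borderline case, assume that $E(\dd)=O(N(\dd)^{-1/3})$. Then $(\lambda*a)(\nn)/b(\nn)\to L$ as $N(\nn)\to\infty$ with $b(\nn)\ne0$.
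\end{prop}

\begin{proof}
Let $w$ be the multiplicative function with $w(\pp^j)=\binom nj\rho_\pp^j$. By \eqref{ratio},
$$\left|\frac{(\lambda*a)(\nn)}{b(\nn)}-L\right|\le\frac{\iota(\nn)}{b(\nn)}\sum_{\fa\mid\nn}w(\fa)\,|E(\nn/\fa)|.$$
Outside the borderline case, $\iota/b$ is bounded and $\sum_\fa w(\fa)=\prod_\pp(1+\rho_\pp)^n<\infty$, so the right side tends to $0$ by dominated convergence. In the borderline case, $w(\fa)=|\lambda(\fa)|/N(\fa)$ and $\sum_{\fa\mid\nn}|\lambda(\fa)|\le4^{P(\nn)}$, so the right side is $O(24^{P(\nn)}N(\nn)^{-1/3})$.
\end{proof}

\section{Vanishing of the non-identity terms}\label{sec:4}

Fix $\phi\in\HH$. Let $e_\dd$ be the function on $\GL_n(\AAA^S)$ that vanishes outside $C^SK_1(\dd)$ and has $e_\dd(zk)=\iota(\dd)\chi(z)^{-1}$ for $z\in C^S$ and $k\in K_1(\dd)$. It acts on each $\pi^S$ as the projection onto the $K_1(\dd)$-fixed vectors. (Binder's test function is $\sum_{\dd\mid\nn}\lambda(\nn/\dd)e_\dd$.) As $Y$ is compact, $\phi\otimes e_\dd$ acts on $L^2(Y,\chi)$ by a trace class operator, whose trace is the integral of its kernel over the diagonal. Thus $\wh\phi$ is $m_\dd$-integrable, and
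\begin{equation}\label{trace}
m_\dd(\wh\phi)=\iota(\dd)\phi(1)+\frac1V\int_Y\sum_{1\ne\gamma\in\Gamma}(\phi\otimes e_\dd)(x^{-1}\gamma x)\,dx.
\end{equation}
Choose a compact set $\Omega\subset D(\AAA)/C$ that maps onto $Y$. If the term of $\gamma$ is nonzero at some $x\in\Omega$, then $\gamma$ lies in $\Omega\,(\operatorname{supp}\phi\times K)\,\Omega^{-1}$, a compact subset of $D(\AAA)/C$. So only finitely many $\gamma$ matter, and they lie in a finite set independent of $\dd$.

\begin{prop}\label{free}
In the free case, $m_\dd(\wh\phi)=\iota(\dd)\phi(1)$ for all but finitely many $\dd$.
\end{prop}

\begin{proof}
Let $\gamma\neq1$, and suppose that $k=(x^{-1}\gamma x)^S$ lies in $K_1(\dd)$ for some $x$. The matrix $k-1$ is integral and its last row is divisible by $\dd$. Its determinant is $\Nrd(\gamma-1)$, so $\ord_\pp\dd\le\ord_\pp\Nrd(\gamma-1)$ for all $\pp\notin S$. Since $B$ is a division algebra, $\Nrd(\gamma-1)\in F^\times$. Hence each $\gamma\ne1$ contributes to \eqref{trace} for only finitely many $\dd$.
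\end{proof}

\subsection{Fixed central character}
Here non-identity terms can persist, but they are small, because a non-scalar matrix has few eigenvectors modulo $\pp^r$. We give $K_\pp$ and $\oo_\pp$ volume $1$.

\begin{lem}\label{quadratic}
Let $\pp$ have norm $q$. Let $g\in K_\pp$ be non-scalar, and let $s\geq0$ be the largest integer such that $g$ is scalar modulo $\pp^s$. For $r\ge1$,
$$\vol\{k\in K_\pp: kgk^{-1}\in Z(F_\pp)K_1(\pp^r)\}\le3q^{(s-r)/2}.$$
\end{lem}

\begin{proof}
Write $g=a+\varpi^sh$, with $a$ a scalar, $\varpi$ a uniformizer, and $h$ integral and non-scalar modulo $\pp$. Some row vector $v\in\oo_\pp^n$ is not an eigenvector of $h$ modulo $\pp$, so that $v,vh$ extend to a basis of $\oo_\pp^n$. Conjugating $g$ by $K_\pp$ does not change the volume, so we may assume that $|g_{12}|=q^{-s}$.

The last row $u$ of $k$ is uniformly distributed over the primitive vectors of $\oo_\pp^n$, a set of volume $1-q^{-n}\ge3/4$. The condition on $k$ implies that $ug$ is a multiple of $u$ modulo $\pp^r$, and therefore
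$$u_1(ug)_2-u_2(ug)_1\equiv0\pmod{\pp^r}.$$
For fixed $u_2,\dots,u_n$, the left side is a quadratic polynomial in $u_1$ with leading coefficient $g_{12}$. So $u_1$ lies within $q^{(s-r)/2}$ of one of its two roots in $\overline{F}_\pp$. By the ultrametric inequality, each root allows a set of $u_1$ of diameter, hence of volume, at most $q^{(s-r)/2}$. The lemma follows, since $2\cdot\frac43<3$.
\end{proof}

\begin{prop}\label{fixed}
In the fixed case, $m_\dd(\wh\phi)=\iota(\dd)\bigl(\phi(1)+O_\phi(N(\dd)^{-1/3})\bigr)$.
\end{prop}

\begin{proof}
Cover $\Omega$ by the images of finitely many sets $\Omega_S\times yK$, with $\Omega_S\subset G$ compact and $y\in\GL_n(\AAA^S)$. By \eqref{trace} it suffices to show that, for one such $y$ and one non-central $\gamma\in D(F)$, the element $g=y^{-1}\gamma^Sy$ satisfies
$$\vol\{k\in K:kgk^{-1}\in Z(\AAA^S)K_1(\dd)\}\ll N(\dd)^{-1/3}.$$
The set is empty unless $g\in Z(\AAA^S)K$, so we may rescale $g$ to lie in $K$. Extend $1,\gamma$ to an $F$-basis of $B$. This is an $F_\pp$-basis of $M_n(F_\pp)$ for all $\pp\notin S$, and an $\oo_\pp$-basis of $M_n(\oo_\pp)$ for almost all $\pp$. Hence every $g_\pp$ is non-scalar, and almost every $g_\pp$ has $s=0$. Applying Lemma \ref{quadratic} at the primes dividing $\dd$ bounds the volume by $O(3^{P(\dd)}N(\dd)^{-1/2})$.
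\end{proof}

\section{Proof of the refined limit multiplicity theorems}\label{sec:5}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Let $f\in\FF$, and suppose first that we are not in the borderline case. By Propositions \ref{free} and \ref{fixed}, Corollary \ref{positive} applies to the positive measures $m_\dd/\iota(\dd)$, where $\ff\mid\dd$. Let $f'$ equal $0$ on the tempered spectrum and $|f|$ elsewhere. Then $f'\in\FF$ and $\mupl(f')=0$, so
$$m_\dd(f)/\iota(\dd)\to\mupl(f),\qquad m_\dd(f')/\iota(\dd)\to0.$$
Theorem \ref{spectrum} gives $|m_\dd(f)-m^{\gen}_\dd(f)|\le m_\dd(f')$. Hence Proposition \ref{sieve} applies to $a(\dd)=m^{\gen}_\dd(f)$, with $L=\mupl(f)$. By \eqref{inversion}, its conclusion is that $m^{\new}_\nn(f)/b(\nn)\to\mupl(f)$.

In the borderline case we take the two steps in the opposite order. Here a non-generic $\pi^S$ is a character of the determinant, and $\det K_1(\dd)=\det K$. So the measure $m_\dd-m^{\gen}_\dd$ does not depend on $\dd$. Since $\iota(\dd)\ge N(\dd)$ when $\ff\mid\dd$, Proposition \ref{fixed} gives
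$$m^{\gen}_\dd(\wh\phi)=\iota(\dd)\bigl(\phi(1)+O_\phi(N(\dd)^{-1/3})\bigr)\qquad(\phi\in\HH).$$
By Proposition \ref{sieve} and \eqref{inversion}, $m^{\new}_\nn(\wh\phi)/b(\nn)\to\phi(1)$. The measures $m^{\new}_\nn/b(\nn)$ are positive, so Corollary \ref{positive} finishes the proof.
\end{proof}

\begin{rem}\label{n=1}
The estimates of \cite{Bin16} assume $n\ge2$, as we have. For $n=1$, Theorem \ref{Thm2} is vacuous, since $b_\chi(\nn)=0$ unless $\nn=\ff$. Theorem \ref{Thm1} remains true along the ideals with $b(\nn)\ne0$. Indeed, every representation is generic and $\lambda$ is the M\"obius function, so Proposition \ref{free} gives $m^{\new}_\nn(\wh\phi)=b(\nn)\phi(1)+O_\phi(1)$. Here $b(\nn)$ is the number of primitive characters of $(\oo_F/\nn)^\times$, which tends to infinity along those ideals. Now apply Corollary \ref{positive}.
\end{rem}

\end{document}
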